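# Dipole transport in disordered lattice: long-time asymptotics without the CTRW approximation

Claude

*Autonomous unpublished manuscript*

*Hopping with dipole rates over randomly placed donors is treated directly from the microscopic equations. Two terms of the long-time expansion of the autocorrelation function are established rigorously. The remainder bound is uniform in the concentration, the continuum limit included. The nonanalytic cubic term of the dispersion law is shown to be unchanged by disorder, for isotropic and anisotropic rates. The $c^{4/3}$ law for the diffusion tensor is proved.*

## 1. Introduction

An excitation hopping over a static set $X\subset\mathbb R^3$ of donors obeys the equations

$$\frac{\partial}{\partial t}p_{x0}=-\sum_{y\in X}w_{xy}(p_{x0}-p_{y0}),\qquad p_{x0}(0)=\delta_{x0}.\tag{1}$$

For dipole transitions

$$w_{xy}=w(y-x),\qquad w(b)=w_0r_0^6\,g(b/|b|)\,|b|^{-6},\qquad w(0)=0.\tag{2}$$

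We allow any even Lipschitz function $g\ge0$ on the unit sphere that is not identically zero. This includes the isotropic case $g=1$ and the magnetic factor $(1-3\cos^2\vartheta)^2$.

The donors occupy the sites of a simple cubic lattice independently with probability $c$. We choose units in which their density $n$ and the product $w_0r_0^6$ equal one, so the lattice spacing is $c^{1/3}$. The value $c=0$ denotes the continuum model, where $X$ is a Poisson process of unit density. Let $x(t)$ be the walk described by Eq. (1), and let $\langle\cdots\rangle$ be the average over walks and donor positions, given a donor at the origin. The main observable is the autocorrelation function $P_{00}(t)=\langle p_{00}(t)\rangle$.

Dzheparov and coworkers corrected the continuous time random walk (CTRW) theory of Scher and Lax [2] so as to describe this function; see Ref. [1] and also Ref. [3]. For $g=1$ their approximate master equation gives

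$$P_{00}(t)\approx\frac1{(4\pi Dt)^{3/2}}\left(1+\frac{4\sigma}{D^{3/2}(\pi t)^{1/2}}\right),\qquad\sigma=\frac{\pi^2}{12}.\tag{3}$$

The positive second term is responsible for the "reoscillation" of $P_{00}$ about its asymptote. The closure behind Eq. (3) is uncontrolled, and its diffusion coefficient differs from the simulated one by about 25%. In Ref. [1] it is observed that $\sigma$ does not depend on the choice of the CTRW kernel, and Eq. (3) is then used with the simulated $D$. Whether the solution of Eq. (1) has such an expansion is not settled by that argument.

Rigorous work on related models gives the following.

- Invariance principles, homogenization and leading-order local limit theorems are known for point processes and long-range conductances [4, 5]. Their usual assumption, a finite mean of $\sum_yw_{xy}|y-x|^2$, fails in the continuum dipole model because of close pairs.
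- Convergence rates are known for independent long-range conductances in the stable and critical regimes [6].
- Optimal corrector and eigenvalue estimates are known for finite-range hopping on Poisson points [7].
- Higher terms of the averaged Green function are known for nearest-neighbour hopping at weak disorder [8].

To my knowledge, the second term of Eq. (3) has not been derived for a disordered system of donors. The aim of this article is to prove the following theorem for Eq. (1) itself.

**Theorem.** *For every $c\in[0,1]$ there is a symmetric tensor $D=D(c)$, $C^{-1}\le D\le C$, with the properties below for $t\ge t_0$. The constants $C$, $t_0$ and those in $O(\cdot)$ depend only on $g$.*

*a) For every unit vector $e$,*
$$\langle(e\cdot x(t))^2\rangle=2t\,e\cdot De+O(\ln^Ct).\tag{4}$$

*b) The autocorrelation function is*
$$P_{00}(t)=\frac1{\sqrt{\det(4\pi Dt)}}\left(1+\frac a{\sqrt t}+O\Big(\frac{\ln^Ct}t\Big)\right),\qquad a=\frac{\sqrt\pi}{12}\int_{S^2}g(\theta)\,(\theta\cdot D^{-1}\theta)^{3/2}d\theta.\tag{5}$$

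*c) For $|k|\le t^{-1/2}\ln t$,*
$$\langle e^{ik\cdot x(t)}\rangle=e^{-tk\cdot Dk}\big(1+t\sigma(k)\big)+O\Big(\frac{\ln^Ct}t\Big),\qquad\sigma(k)=\frac\pi{12}\int_{S^2}g(\theta)|k\cdot\theta|^3d\theta.\tag{6}$$

*d) $D(c)\to D(0)$ as $c\to0$.*

The proof uses harmonic coordinates and time reversal, which are classical [9]. Fluctuations are estimated by resampling the medium, following Naddaf and Spencer and Gloria and Otto [10]. The pointwise bound in Section 3 adapts the entropy argument of Ref. [11].

## 2. Periodic sample and harmonic coordinates

Fix a large integer $J$. Let $\ell$ be the least multiple of $c^{1/3}$ not smaller than $J$ ($\ell=J$ for $c=0$), and put $M=2^J$, $R=M\ell$. Below, $C$ denotes constants depending only on $g$, and $\Lambda$ denotes quantities of the form $CJ^C$. Both may change from line to line.

Divide space into cells $Q_z=\ell z+[0,\ell)^3$, $z\in\mathbb Z^3$. Let $Q_z^*$ be the union of $Q_z$ and its 26 neighbours, and $z(x)$ the index of the cell containing $x$. A periodic sample is made by filling a cube of $M^3$ cells at random, with no donor forced at the origin, and repeating it with period $R$. It has $N_z$ donors in $Q_z$ and $N$ donors per period.

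We call the sample *regular* if $1\le N_z\le2\ell^3$ for all $z$. By Chernoff's bound this fails with probability at most $2M^3e^{-\ell^3/3}\le e^{-J^2}$. In Sections 2 and 3 the samples are regular, and $\mathbf E$ is the average under this condition. The cells of one period remain independent and identically distributed.

Sums over $x$ and $z$ run over one period, sums over $y$ over all donors, and sums over $j$ over $\mathbb Z^3$. Put $(v,u)=\sum_x\overline{v(x)}u(x)$, $\|u\|^2=(u,u)$, and

$$Lu(x)=\sum_yw_{xy}(u(x)-u(y)),\qquad\mathcal E(v,u)=\frac12\sum_{x,y}w_{xy}\overline{(v(y)-v(x))}\,(u(y)-u(x)),$$

with $\mathcal E(u)=\mathcal E(u,u)$. If $v$ is periodic and $u$ has periodic increments, then $\mathcal E(v,u)=(v,Lu)$.

**Poincaré inequalities.** Choose periodically one donor $x_z$ in each cell and write $u_z=u(x_z)$. Since $g$ is bounded below in some cone, there is a fixed $j_0$ such that $w_{xy}\ge1/\Lambda$ for $x\in Q_z^*$, $y\in Q_{z+j_0}$. Comparing the values of $u$ in $Q_z^*$ with $u_{z+j_0}$ gives

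$$\sum_x|u(x)-u_{z(x)}|^2+\sum_z|\nabla u_z|^2\le\Lambda\mathcal E(u),\tag{7}$$

where $\nabla$ is the lattice gradient. We have $\sum_z|u_{z+j}-u_z|^2\le C|j|^2\sum_z|\nabla u_z|^2$, and $\sum_j(1+|j|)^{-4}<\infty$. Therefore

$$\sum_z\Gamma_z(u)\le\Lambda\mathcal E(u),\qquad\Gamma_z(u)=\sum_{x\in X\cap Q_z^*}\sum_y\frac{|u(y)-u(x)|^2}{(1+|y-x|)^6}.\tag{8}$$

For a power of two $r\le M$, group the cells into dyadic blocks $B$ of $r^3$ cells. Let $u_B$ be the mean of a periodic function $u$ over the donors of $B$, and let $\Pi_ru=u_B$ on $B$. Eq. (7) and the lattice Poincaré inequality give

$$\|u-\Pi_ru\|^2\le\Lambda r^2\mathcal E(u).\tag{9}$$

A block holds at least $r^3$ donors, so $|\Pi_ru-\Pi_{2r}u|^2\le\Lambda\mathcal E(u)/r$ pointwise. Summing over the scales up to $M$, we obtain for all blocks and donors

$$|u_B-u_{B'}|^2\le\Lambda\mathcal E(u)/r,\qquad|u(x)-u(y)|^2\le\Lambda\mathcal E(u).\tag{10}$$

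**Close pairs.** In a set with at most $4\ell^3$ points per cell, join two points if their distance is less than $\ell^{-2}/200$. Every resulting cluster has diameter less than $\ell$. Otherwise some $Q_z^*$ would contain $200\ell^3$ points of a chain, while it holds at most $108\ell^3$. For points of different clusters

$$w_{xy}\le\Lambda(1+|y-x|)^{-6}.\tag{11}$$

Let $\xi(x)$ be the barycentre of the cluster of $x$ in $X$. Then $|\xi(x)-x|\le\ell$, $|L\xi|\le\Lambda$ and $\mathcal E(\xi)\le\Lambda N$.

**Harmonic coordinates.** By Eq. (10) the only periodic solutions of $Lu=0$ are constants. Also $Lx$ is periodic with zero sum. Hence there is a unique periodic vector function $\chi$ with zero sum such that $Y(x)=x+\chi(x)$ satisfies $LY=0$. Define

$$\psi_{xy}=Y(y)-Y(x),\quad A_x=\sum_yw_{xy}\,\psi_{xy}\otimes\psi_{xy},\quad D_J=\frac1{2N}\sum_xA_x,\quad m=1+\max|\chi|.$$

We have $\mathcal E(Y)+\mathcal E(Y-\xi)=\mathcal E(\xi)\le\Lambda N$. With Eq. (10) this gives the crude bound $m\le\Lambda R^{3/2}$. It also gives the upper bound in

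$$\Lambda^{-1}\le D_J\le\Lambda.\tag{12}$$

For the lower bound apply Eq. (7) to $u=e\cdot Y$. Here $\mathcal E(u)=Ne\cdot D_Je$, and the mean of $\nabla u_z$ over a period is $\ell e$.

We shall also need

$$\sum_{x\in X\cap Q_z}\ \sum_{y\in X\cap Q_{z+j}}w_{xy}|\psi_{xy}|^2\le\Lambda m^2(1+|j|)^{-4}.\tag{13}$$

For pairs in different clusters this follows from Eq. (11). For a cluster $\mathcal C$, multiply $LY=0$ by $Y-\xi$ and sum over $\mathcal C$:

$$\frac12\sum_{x,y\in\mathcal C}w_{xy}|\psi_{xy}|^2=\sum_{x\in\mathcal C,\,y\notin\mathcal C}w_{xy}(Y(x)-\xi(x))\cdot\psi_{xy}\le\Lambda m^2.$$

This covers the remaining pairs.

## 3. Fluctuations of the harmonic coordinates

Let $X^z$ be the sample in which the cell $Q_z$, together with its periodic images, is redrawn independently. A superscript $z$ marks quantities computed in $X^z$. Write $\|F\|_q=(\mathbf E|F|^q)^{1/q}$. We use the moment inequality of Ref. [12, Theorem 2]: for a real function $F$ of the independent cells and $q\ge2$,

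$$\|F-\mathbf EF\|_q\le C\sqrt q\,\Big\|\Big(\sum_z|F^z-F|^2\Big)^{1/2}\Big\|_q.\tag{14}$$

Vectors are treated componentwise. Take $q=2J^2$. The maximum of at most $CM^6$ variables then has norm at most $C$ times the largest of their norms. In particular $m_*=\max(m,\max_zm^z)$ satisfies $\|m_*\|_q\le C\|m\|_q$.

**Response to the change of one cell.** Let $S\subset Q_z^*$ be the union of the clusters of $X\cup X^z$ that meet $Q_z$. Outside the translates $S+R\nu$, $\nu\in\mathbb Z^3$, the two samples coincide. Define $\tilde Y$ on $X$ as $Y^z$ outside these translates and as the constant $\ell z+R\nu$ on $S+R\nu$. The function $h_z=\tilde Y-Y$ is periodic, is bounded by $\Lambda m_*$, and equals $\chi^z-\chi$ outside the translates. We claim that for every periodic $v$

$$|\mathcal E(v,h_z)|^2\le\Lambda m_*^2\,\Gamma_z(v).\tag{15}$$

Define $\tilde v$ on $X^z$ as $v$ outside the translates of $S$ and as $v(x_z)$ on them. Both $Y$ and $Y^z$ are harmonic, so

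$$\mathcal E(v,h_z)=\mathcal E(v,\tilde Y)-\mathcal E^z(\tilde v,Y^z).$$

Pairs with both ends outside the translates cancel. Pairs inside one translate contribute zero to both forms. Every other pair can be shifted so that $x\in S$, $y\notin S$.

For such a pair Eq. (11) holds, and the increments of $\tilde Y$ and $Y^z$ are at most $\Lambda m_*(1+|y-x|)$. The increment of $\tilde v$ is either zero or $v(y)-v(x_z)$. The Cauchy–Schwarz inequality and $\sum_y(1+|y-x|)^{-4}\le\Lambda$ now give Eq. (15).

Let $\eta$ be a linear functional, depending on $X$ only, with $|\eta(u)|^2\le\|\eta\|_*^2\,\mathcal E(u)$. It can be written as $\mathcal E(v,\cdot)$ with $\mathcal E(v)\le\|\eta\|_*^2$. Thus Eqs. (8) and (15) give

$$\sum_z|\eta(h_z)|^2\le\Lambda m_*^2\|\eta\|_*^2,\qquad\mathcal E(h_z)\le\Lambda m_*^2,\tag{16}$$

where the second bound comes from the choice $v=h_z$.

**Bound on $\chi$.** Take $F=\chi_B-\chi_{B'}$ for two blocks of size $r$. By translation invariance $\mathbf EF=0$. With $\eta(u)=u_B-u_{B'}$ we have

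$$F^z-F=\eta(h_z)+\epsilon_z.$$

The term $\epsilon_z$ vanishes unless $Q_z^*$ meets $B\cup B'$, which happens for at most $Cr^3$ cells. In that case at most $\Lambda$ entries of the averages are affected, so $|\epsilon_z|\le\Lambda m_*r^{-3}$. By Eqs. (10) and (16), $\sum_z|F^z-F|^2\le\Lambda m_*^2/r$. A weighted mean of the $\chi_B$ is zero, so Eq. (14) yields

$$\big\|\max_B|\chi_B|\big\|_q\le\Lambda r^{-1/2}\|m\|_q.\tag{17}$$

To pass from block averages to point values, fix a donor $x_0$ and $\lambda>0$. The periodic function $p=\lambda(\lambda+L)^{-1}\delta_{x_0}$ is positive and has unit sum. The inequality $4(\sqrt s-\sqrt{s'})^2\le(s-s')(\ln s-\ln s')$ gives

$$4\mathcal E(\sqrt p)\le(Lp,\ln p)=\lambda\Big(\ln p(x_0)-\sum_xp\ln p\Big)\le\lambda\ln N\le\Lambda\lambda.$$

The function $\tilde p=(\Pi_r\sqrt p)^2$ is constant on blocks and has sum at most one. By Eq. (9),

$$\sum_x|p-\tilde p|\le2\|\sqrt p-\Pi_r\sqrt p\|\le\Lambda r\sqrt\lambda.$$

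For $u=Y-\xi$ we have $u(x_0)=(p,u)+\lambda^{-1}(p,Lu)$, where $|Lu|\le\Lambda$ and $|u-\chi|\le\ell$. Therefore

$$|\chi(x_0)|\le2\ell+\Lambda/\lambda+\max_B|\chi_B|+\Lambda r\sqrt\lambda\,m.$$

Choose $\lambda=r^{-3}$ and use Eq. (17). This gives $\|m\|_q\le\Lambda_0r^3+\Lambda_0r^{-1/2}\|m\|_q$, with $\Lambda_0=CJ^C$ independent of $r$. Take the power of two $r\in[4\Lambda_0^2,8\Lambda_0^2)$, which is less than $M$ for large $J$. Since $\|m\|_q$ is finite, we obtain

$$\|m\|_q\le\Lambda.\tag{18}$$

**Averaging of the local diffusion tensor.** Let $\alpha_z$ be either $N_z$ or $\sum_{x\in X\cap Q_z}e\cdot A_xe$. We show that for any nonrandom periodic real weights $\gamma_z$, with $|\gamma|^2=\sum_z\gamma_z^2$,

$$\Big\|\sum_z\gamma_z(\alpha_z-\mathbf E\alpha_z)\Big\|_{q/2}\le\Lambda|\gamma|.\tag{19}$$

For $N_z$ this is immediate from Eq. (14). In the second case write $\gamma_x=\gamma_{z(x)}$, and let $Y,\psi,h_z$ stand for their components along $e$. Put $F=\sum_{x,y}\gamma_xw_{xy}\psi_{xy}^2$, and let $\tilde F_z$ be the same sum over $X$ with $\tilde Y$ in place of $Y$.

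Only pairs touching the translates of $S$ contribute to $F^z-\tilde F_z$. Using Eq. (13) in $X^z$ and Eq. (11) for $\tilde Y$, we find

$$|F^z-\tilde F_z|\le\Lambda m_*^2\sum_j|\gamma_{z+j}|(1+|j|)^{-4}.$$

By Young's inequality the sum of the squares over $z$ is at most $\Lambda m_*^4|\gamma|^2$. Next,

$$\tilde F_z-F=\eta(h_z)+\sum_x\gamma_xb_{zx},$$

$$\eta(u)=2\sum_{x,y}\gamma_xw_{xy}\psi_{xy}(u(y)-u(x)),\qquad b_{zx}=\sum_yw_{xy}(h_z(y)-h_z(x))^2.$$

By Eq. (13), $\|\eta\|_*^2\le\Lambda m^2|\gamma|^2$, so Eq. (16) controls the linear term.

For the quadratic term, Eq. (16) gives $\sum_xb_{zx}\le\Lambda m_*^2$. The functional $u\mapsto u(y)-u(x)$ has squared norm at most $\min(\Lambda,1/w_{xy})$, by Eq. (10) and the definition of $\mathcal E$. Hence also

$$\sum_zb_{zx}\le\Lambda m_*^2\sum_y\min(\Lambda w_{xy},1)\le\Lambda m_*^2.$$

The Schur test bounds $\sum_z(\sum_x\gamma_xb_{zx})^2$ by $\Lambda m_*^4|\gamma|^2$. Altogether $\sum_z|F^z-F|^2\le\Lambda m_*^4|\gamma|^2$, and Eq. (19) follows from Eqs. (14) and (18). Polarization extends it to all entries of $A_x$.

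Let $\mathcal G$ be the Green function of the lattice Laplacian $\nabla^*\nabla$ on the torus of $M^3$ cells. Then $\alpha_z$ equals its spatial mean plus $\nabla^*(\nabla\mathcal G*\alpha)_z$. The weights $\nabla\mathcal G$ have zero sum. In three dimensions Parseval's identity gives

$$\sum_z|\nabla\mathcal G_z|^2=M^{-3}\sum_{\substack{j\bmod M\\ j\ne0}}\Big(4\sum_{i=1}^3\sin^2\frac{\pi j_i}M\Big)^{-1}\le C.$$

Apply Eq. (19) to the shifts of $\nabla\mathcal G$ and to $\gamma_z=M^{-3}$, and then use Markov's inequality and Eq. (18). We conclude that, outside an event of probability $Ce^{-J^2}$, the sample is regular and satisfies

$$m\le\Lambda,\qquad|N/R^3-1|+|D_J-\bar D_J|\le\Lambda R^{-3/2},\tag{20}$$

$$N_z=\frac N{M^3}+\nabla^*\zeta_z,\qquad\sum_{x\in X\cap Q_z}(A_x-2D_J)=\nabla^*\zeta'_z,\qquad|\zeta_z|+|\zeta'_z|\le\Lambda.\tag{21}$$

Here $\zeta,\zeta'$ are periodic, and the nonrandom tensor $\bar D_J=\mathbf E(ND_J)/\mathbf EN$ obeys the bounds (12). Such samples will be called *good*.

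## 4. Passage to the infinite sample and the diffusion tensor

Let $E_x$ be the average over walks started at $x$ in a good sample, and let $t\ge1$. The process $\mathcal M_t=Y(x(t))-Y(x(0))$ is a martingale. For $U(b)=(1+|b|^2)^{5/4}$ Taylor's formula gives

$$|U(b+\psi)-U(b)-\psi\cdot\nabla U(b)|\le C\big(U(b)^{1/5}|\psi|^2+|\psi|^{5/2}\big).$$

By Eq. (13), $\sum_yw_{xy}(|\psi_{xy}|^2+|\psi_{xy}|^{5/2})\le\Lambda$. Hence $\frac d{dt}E_xU(\mathcal M_t)\le\Lambda(E_xU(\mathcal M_t))^{1/5}$. Integration and Doob's inequality give

$$E_x\sup_{s\le t}|x(s)-x|^{5/2}\le\Lambda t^{5/4}.\tag{22}$$

If the starting donor is uniform in a period, the mean of $(e\cdot\mathcal M_t)^2$ is $2t\,e\cdot D_Je$. The martingale is uncorrelated with $\chi(x(0))$. Time reversal exchanges the ends of the path and changes the sign of $\mathcal M_t$, so it is uncorrelated with $\chi(x(t))$ as well. Thus

$$\frac1N\sum_xE_x\big(e\cdot(x(t)-x)\big)^2=2t\,e\cdot D_Je+O(\Lambda).\tag{23}$$

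Now take the infinite sample with a donor at the origin, and continue its part in $[-R/2,R/2)^3$ periodically. Let $\tau$ be the first time the displacement exceeds $R/4$. The two walks, killed at $\tau$, differ only in their rates of jumping to donors outside the cube. These rates are at most $C\sum|y|^{-6}$, summed over such donors, and this sum has mean at most $CR^{-3}$. So the averaged killed laws at time $t$ differ by at most $CtR^{-3}$ in total variation.

By translation invariance, an average over periodic samples with a donor at the origin equals $R^{-3}$ times the unconditioned average of the sum over starting donors. For observables bounded by one, samples that are not good contribute at most $Ce^{-J^2/2}$. Together with Eq. (22) this shows that in the infinite sample

$$\operatorname{Prob}(\tau\le t)\le\Lambda t^{5/4}R^{-5/2}.\tag{24}$$

In particular the walk does not explode. It also follows that for $|F|\le1$

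$$\langle F(x(t))\rangle=R^{-3}\,\mathbb E\Big[1_{\rm good}\sum_xE_xF(x(t)-x)\Big]+O(\Lambda t^{5/4}R^{-5/2}),\tag{25}$$

where $\mathbb E$ is the unconditioned average over periodic samples.

For $F(b)=(e\cdot b)^2$ the same relation holds with the error multiplied by $R^2$. Indeed, $F\le R^2$ on the event $\tau>t$. The event $\tau\le t$ contributes at most $\Lambda t^{5/4}R^{-1/2}$ to either side. On the right this follows from Eq. (22), and on the left from Eq. (24) summed over all scales $J'\ge J$. Using Eqs. (20) and (23), we arrive at

$$\langle(e\cdot x(t))^2\rangle=2t\,e\cdot\bar D_Je+O(\Lambda),\qquad1\le t\le R^{2/5}.\tag{26}$$

The left side does not depend on $J$. Comparing $J$ with $J+1$ at $t=R^{2/5}$ gives $|\bar D_J-\bar D_{J+1}|\le\Lambda R^{-2/5}$. Hence $\bar D_J$ has a limit $D$, and

$$|\bar D_J-D|\le\Lambda R^{-2/5}.\tag{27}$$

Eqs. (12) and (27), used with one sufficiently large fixed $J$, give $C^{-1}\le D\le C$. The choice $J=\lceil10\log_2t\rceil$ in Eqs. (26) and (27) proves statement a).

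For fixed $J$ and $c\to0$, we have $\ell\to J$, and the contents of a cell converge in law to a Poisson sample. On regular samples $ND_J$ is bounded, and it is continuous in $\ell$ and in the distinct donor positions. So $\bar D_J(c)\to\bar D_J(0)$. Since Eq. (27) is uniform in $c$, statement d) follows.

## 5. Slow modes and long-time asymptotics

Keep $J=\lceil10\log_2t\rceil$, so that $R\ge t^{10}$ and $\Lambda\le C\ln^Ct$, and consider a good sample. Put $K=J^{C_1}t^{-1/2}$. The constant $C_1\ge2$ will be fixed below; it does not affect $\Lambda$ in Eqs. (28)–(33).

Let $V$ be the span of the waves $e^{ik\cdot x}$ with $k\in(2\pi/R)\mathbb Z^3$, $|k|\le K$. We give it the norm $\|f\|^2=NR^{-3}\int|f|^2$, the integral being over a period. The functions $f_k=N^{-1/2}e^{ik\cdot x}$ form an orthonormal basis. Define

$$Tf(x)=f(Y(x)),\qquad\omega f_k=\omega_kf_k,\qquad\omega_k=k\cdot D_Jk.$$

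Let $f^*(b)$ be the maximum of $|f|$ within distance $10(\ell+m)$ of $b$. The Sobolev embedding $H^2\subset L^\infty$ on unit balls gives, for $f\in V$ and any shift $b$,

$$\sum_zf^*(\ell z+b)^2\le\Lambda\|f\|^2.\tag{28}$$

Each derivative of $f$ adds a factor $K$ to its norm. We need four estimates.

**Normalization.** By Eq. (28), $\|Tf\|^2=\sum_zN_z|f(\ell z)|^2+O(\Lambda K\|f\|^2)$. Insert $N_z$ from Eq. (21). The constant part gives exactly $\|f\|^2$, because $K\ell<\pi$. Summing the other part by parts, we get

$$\big|\,\|Tf\|^2-\|f\|^2\big|\le\Lambda K\|f\|^2.\tag{29}$$

**Completeness.** Given a periodic $u$, expand $u_z$ in the waves $e^{ik\cdot\ell z}$, $k\in[-\pi/\ell,\pi/\ell)^3$, and let $f\in V$ be the part with $|k|\le K$. Parseval's identity and Eq. (7) give

$$\sum_z|u_z-f(\ell z)|^2\le\Lambda K^{-2}\mathcal E(u),\qquad\|\nabla f\|^2\le\Lambda\mathcal E(u).$$

By Eqs. (7) and (28), $\|u-Tf\|^2\le\Lambda K^{-2}\mathcal E(u)$. Consequently

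$$K^2\|u\|^2\le\Lambda\mathcal E(u)\qquad\text{for }u\perp TV.\tag{30}$$

**Residual.** Let $f''$ be the Hessian of $f$. Since $LY=0$,

$$LTf(x)=-\sum_yw_{xy}\int_0^1(1-s)\,\psi_{xy}\cdot f''(Y(x)+s\psi_{xy})\psi_{xy}\,ds.$$

For $x\in Q_z$ and $y\in Q_{z+j}$, the difference $|f''(Y(x)+s\psi_{xy})-f''(Y(x))|$ is at most

$$|f''(\ell z+s\ell j)-f''(\ell z)|+\Lambda(\nabla f'')^*(\ell z+s\ell j)+\Lambda(\nabla f'')^*(\ell z).$$

By Eq. (28), the square root of the sum of its squares over $z$ is at most $\Lambda K^2\min(1,K(1+|j|))\|f\|$. Now use Eq. (13), Minkowski's inequality and

$$\sum_j(1+|j|)^{-4}\min(1,K(1+|j|))\le CK\ln(1/K)\le\Lambda K.$$

We obtain $LTf=-\frac12A_x:f''(Y(x))$ up to a function of norm $\Lambda K^3\|f\|$. In particular $\|LTf\|\le\Lambda K^2\|f\|$.

With the same accuracy, $LTf-T\omega f=-\frac12(A_x-2D_J):f''(Y(x))$. Take the scalar product with a periodic $u$. Replace $u(x)$ by $u_{z(x)}$ using Eq. (7), and replace $f''(Y(x))$ by $f''(\ell z(x))$ using Eq. (28). Then insert Eq. (21) and sum by parts. Each of the three steps costs at most the right side of

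$$|(u,LTf-T\omega f)|\le\Lambda K^2\|f\|\big(\mathcal E(u)^{1/2}+K\|u\|\big).\tag{31}$$

**Diagonal elements.** Put $\Phi(s)=s^2/2-1+\cos s$. Then exactly

$$\mathcal E(Tf_k)=\frac1N\sum_{x,y}w_{xy}(1-\cos k\cdot\psi_{xy})=\omega_k-\frac1N\sum_{x,y}w_{xy}\Phi(k\cdot\psi_{xy}).\tag{32}$$

Here $|\Phi(s)|\le C\min(s^4,s^2)$ and $|\Phi'(s)|\le C\min(|s|^3,|s|)$. Fix $x$ and write $b=y-x$. By Eq. (13) the terms with $|b|\le10\ell$ contribute at most $\Lambda K^4$.

In each remaining term, replacing $\psi_{xy}$ by $b$ costs at most $\Lambda\epsilon(b)$, where

$$\epsilon(b)=\min(K^4|b|^{-3},K^2|b|^{-5}).$$

The sum of $\epsilon$ over these donors is at most $\Lambda K^4$. This is the step at which the disorder drops out of the cubic term.

The function $\phi(b)=w(b)\Phi(k\cdot b)$ satisfies $|\nabla\phi|\le C\epsilon$. So the oscillations of $\phi\,1_{|b|>10\ell}$ over the sets $Q_z^*$ add up to at most $\Lambda K^4$ over all space. By Eq. (21) and summation by parts, its sum over donors equals $NR^{-3}$ times its integral, up to $\Lambda K^4$. The integral of $\phi$ over $|b|\le10\ell$ is also $O(\Lambda K^4)$.

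Three integrations by parts give

$$\int_0^\infty\Phi(s)\,s^{-4}ds=\frac16\int_0^\infty\frac{\sin s}s\,ds=\frac\pi{12},$$

so $\int\phi\,d^3b=\sigma(k)$. With Eq. (20),

$$\mathcal E(Tf_k)=\omega_k-\sigma(k)+O(\Lambda K^4).\tag{33}$$

**Autocorrelation function.** Let $L_1$ be the compression of $L$ to $TV$. For $u\perp TV$, Eqs. (30) and (31) give $|\mathcal E(u,Tf)|\le\Lambda K^2\|f\|\mathcal E(u)^{1/2}$. Hence

$$\mathcal E(Tf+u)\ge\mathcal E(Tf)-\Lambda K^4\|Tf\|^2+K^2\|u\|^2/\Lambda.$$

By the minimax principle,

$$\operatorname{tr}e^{-tL_1}\le\operatorname{tr}e^{-tL}\le e^{\Lambda tK^4}\operatorname{tr}e^{-tL_1}+Ne^{-tK^2/\Lambda}.\tag{34}$$

Fix $C_1$ so that the last exponential is at most $e^{-J^2}$. From now on $tK^2\le\Lambda$.

Put $T^*T=1+\Delta$ and $H=T^*LT$. By Eq. (29), $\|\Delta\|\le\Lambda K$. The diagonal elements of $\Delta$ in the basis $f_k$ vanish, because $|Tf_k|=N^{-1/2}$. Eq. (31) with $u\in TV$, together with $\|LT\|\le\Lambda K^2$, gives $\|H-\omega\|\le\Lambda K^3$. The operator $L_1$ is unitarily equivalent to

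$$\omega+W:=(1+\Delta)^{-1/2}H(1+\Delta)^{-1/2}=H-\tfrac12(\Delta\omega+\omega\Delta)+O(\Lambda K^4).$$

Therefore $\|W\|\le\Lambda K^3$, and by Eq. (33) $W_{kk}=-\sigma(k)+O(\Lambda K^4)$.

The off-diagonal part of $W$ is bounded only at the same order as $\sigma(k)$, but it does not enter the trace at first order. For $0\le s\le1$ the operator $\omega+sW$ is nonnegative. By Duhamel's formula the second derivative of $\operatorname{tr}e^{-t(\omega+sW)}$ in $s$ is then at most $t^2\|W\|^2\dim V$. We have $t^2K^6+tK^4\le\Lambda/t$ and $\dim V\le CR^3K^3$. So Eq. (34) gives

$$R^{-3}\operatorname{tr}e^{-tL}=R^{-3}\sum_{|k|\le K}e^{-t\omega_k}(1+t\sigma(k))+O(\Lambda t^{-5/2}).$$

By Eqs. (20) and (27), $|D_J-D|\le\Lambda t^{-4}$. The spacing of the wave vectors is $O(t^{-10})$, and $tK^2\ge J^2$. Within the same error we may thus replace $D_J$ by $D$ and the sum by the integral over all $k$.

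Apply Eq. (25) with $F$ the indicator of $R\mathbb Z^3$. The sum over $x$ on its right side is $\operatorname{tr}e^{-tL}$. By Eq. (24), its left side differs negligibly from $P_{00}(t)$. Hence

$$P_{00}(t)=\int\frac{d^3k}{(2\pi)^3}\,e^{-tk\cdot Dk}\big(1+t\sigma(k)\big)+O(\Lambda t^{-5/2}).\tag{35}$$

The normalized Gaussian mean of $|k\cdot\theta|^3$ is $\pi^{-1/2}(\theta\cdot D^{-1}\theta/t)^{3/2}$. This proves statement b).

**Propagator.** Let $\nu$ be the spectral measure of $L$ in the unit vector $u=Tf_k$. Eqs. (33) and (31) state that

$$\int(\lambda-\omega_k)\,d\nu=-\sigma(k)+O(\Lambda K^4),\qquad\int\frac{(\lambda-\omega_k)^2}{\lambda+K^2}\,d\nu\le\Lambda K^4.$$

Put $s=t|\lambda-\omega_k|$. Since $t(\lambda+K^2)\le\Lambda(1+s)$, we get $\int s^2(1+s)^{-1}d\nu\le\Lambda/t$. The quantity $Cs^2/(1+s)$ bounds both

$$|e^{-t\lambda}-e^{-t\omega_k}(1-t(\lambda-\omega_k))|\qquad\text{and}\qquad|e^{-t\lambda}-e^{-t\omega_k}|^2.$$

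Thus

$$(u,e^{-tL}u)=e^{-t\omega_k}(1+t\sigma(k))+O(\Lambda/t),\qquad\|e^{-tL}u-e^{-t\omega_k}u\|\le\Lambda t^{-1/2}.$$

On the donors $f_k=u+v$, where $\|v\|\le\Lambda K$. Both $f_k$ and $u$ have unit norm, so $2\operatorname{Re}(v,u)=-\|v\|^2$. Hence

$$\frac1N\sum_xE_xe^{ik\cdot(x(t)-x)}=(f_k,e^{-tL}f_k)=(u,e^{-tL}u)+O(\Lambda/t).$$

Eq. (25) now gives Eq. (6) for $k\in(2\pi/R)\mathbb Z^3$. By statement a), moving $k$ by $O(1/R)$ changes either side by $O(\sqrt t/R)$. This proves statement c) and completes the proof of the theorem.

## 6. Conclusions

For isotropic rates, cubic symmetry makes $D$ a scalar. In terms of the Förster constant $\beta=\frac{16}9\pi^3n^2w_0r_0^6$ and $D=\frac\kappa6\beta n^{-2/3}$, Eq. (5) reads

$$P_{00}(t)=\frac1{(\mu\beta t)^{3/2}}\left(1+\frac\varphi{(\mu\beta t)^{1/2}}+O\Big(\frac{\ln^C\beta t}{\beta t}\Big)\right),\qquad\mu=\frac{2\pi\kappa}3,\qquad\mu\varphi=\frac32.\tag{36}$$

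So the CTRW form (3) is asymptotically exact for the microscopic model once $D$ is the true diffusion coefficient. The relation $\mu\varphi=3/2$ has no free parameter and holds at every concentration. It justifies the rescaling of $\varphi$ with $D$ proposed in Ref. [1]. The simulated value $\kappa=0.296$ quoted there corresponds to $\mu\approx0.62$ and $\varphi\approx2.42$.

For anisotropic rates the coefficient $a$ in Eq. (5) is always positive. The autocorrelation function therefore approaches its diffusion asymptote from above, whatever the angular dependence and the dilution. In ordinary units the diffusion tensor is $w_0r_0^6n^{4/3}D(c)$. Statement d) thus proves the $c^{4/3}$ law at small concentration, with the positive and finite constant of the continuum model.

The theorem does not give the numerical value of $D$ or the coefficient of the next term, of relative order $1/t$. The powers of the logarithm have not been optimized. The intermediate times $\beta t\sim1$, for which the interpolation formulas of Ref. [1] were designed, are outside its scope.
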